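\documentclass{amsart}

\usepackage{amssymb}
\usepackage{microtype}
\usepackage{fullpage}
\usepackage{hyperref}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\SL}{\mathrm{SL}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\begin{document}

\title{The prime geodesic theorem and Kloosterman sums in square mean}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a new bound for sums of the Kloosterman sums $S(k^2,1;q)$ with arbitrary coefficients in $k$, and we use it to improve the estimate of Luo--Sarnak for the spectral exponential sum of $\PSL_2(\ZZ)$. This gives the exponent $163/236$ in the prime geodesic theorem without any information on zeros of $L$-functions, and $131/190$ with the zero-free half-plane $\Re s>7/8$. We do not reach the exponent $2/3$, which follows from the recently announced Riemann hypothesis for Dirichlet $L$-functions.
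\end{abstract}

\subjclass[2020]{Primary 11F72; Secondary 11L05, 11M36}

\keywords{Prime geodesic theorem, spectral exponential sums, Kloosterman sums}

\maketitle

\section{Introduction}

The purpose of this paper is to find additional cancellation in the Kloosterman sums that govern the error term of the prime geodesic theorem. Let $\Gamma:=\PSL_2(\ZZ)$, and put
\[\Psi_\Gamma(X):=\sum_{NP\leq X}\log NP_0,\]
where $P$ runs through the hyperbolic conjugacy classes of $\Gamma$, and $P_0$ is the primitive class of which $P$ is a power. One expects that $\Psi_\Gamma(X)=X+O_\eps(X^{\delta+\eps})$ holds with $\delta=1/2$, while Selberg's trace formula gives $\delta=3/4$. Iwaniec~\cite{Iw} obtained $35/48$, Luo--Sarnak~\cite{LuSa} $7/10$, Cai~\cite{Ca} $71/102$, and Soundararajan--Young~\cite{SoYo} $25/36$. In 2026, Acosta Reche~\cite{Ac} reached $0.6935\dots$, and Kaneko~\cite{Ka} reached $9/13=0.6923\dots$. In square mean the exponent $7/12$ is admissible, by work of Balog--Bir\'o--Harcos--Maga~\cite{BBHM} that builds on Cherubini--Guerreiro~\cite{ChGu}.

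The papers \cite{SoYo,Ac,Ka} differ in their treatment of quadratic characters, but they have the same spectral input. If $1/4+t_j^2$ with $t_j>0$ are the cuspidal Laplace eigenvalues of $\Gamma$, this input is the bound \cite[(58)]{LuSa},
\begin{equation}\label{LS}
R(X,T):=\sum_{t_j\leq T}X^{it_j}\ll_\eps X^{1/8+\eps}T^{5/4},\qquad 2<T\leq X^{1/2}.
\end{equation}
We shall prove that $R(X,T)\ll_\eps X^{3/20+\eps}T^{23/20}$ for $T\leq X^{3/11}$, which is stronger than \eqref{LS} when $T>X^{1/4}$. Together with Kaneko's estimate for short intervals, this gives the exponent $163/236=0.6906\dots$.

\begin{theorem}\label{thm1} For $X>2$ and any $\eps>0$ we have
\[\Psi_\Gamma(X)=X+O_\eps\bigl(X^{163/236+\eps}\bigr).\]
\end{theorem}

The preprint \cite{Op} states that no Dirichlet $L$-function vanishes in $\Re s>7/8$. It was observed in \cite[Appendix]{Ac} and \cite[Th.~1.2]{Ka} that this gives the exponent $29/42=0.6904\dots$. With the same input we obtain $131/190=0.6894\dots$.

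\begin{theorem}\label{thm2} Assume that quadratic Dirichlet $L$-functions have no zeros in $\Re s>7/8$. Then, for $X>2$ and any $\eps>0$ we have
\[\Psi_\Gamma(X)=X+O_\eps\bigl(X^{131/190+\eps}\bigr).\]
\end{theorem}

\begin{remark}\label{remark1}
These results fall short of $2/3$, and they do not improve the exponent $7/12$ in square mean. In November 2026, Alp\"oge~\cite{Al} announced a formally verified proof of the Riemann hypothesis for Dirichlet $L$-functions, which we have not examined. Granting it, the work of \cite{SoYo,BaFr} gives the exponent $2/3$ and a better bound for $R(X,T)$ in our range. Theorems~\ref{thm1}, \ref{thm2} and \ref{thm4} are then superseded as statements. We do not know how to derive Theorem~\ref{thm3} below from that hypothesis, since its coefficients are arbitrary.
\end{remark}

We proceed in the following order. Section~\ref{section2} expresses the spectral exponential sum through Kloosterman sums, as in \cite{Iw,LuSa,BBHM}, and moves the averaging variable into one argument of the Kloosterman sum. The other argument is then free, and in Section~\ref{section3} we take a square mean over it. Calculations of this kind go back to Deshouillers--Iwaniec~\cite{DeIw1}, and on the spectral side they are related to Luo's twisted large sieve~\cite{Lu}. The off-diagonal part of the square mean is a bilinear form in Farey fractions. Its estimation in Section~\ref{section4} is the main new step. We bound $R(X,T)$ in Section~\ref{section5}, and we prove Theorems~\ref{thm1} and \ref{thm2} in Section~\ref{section6}. Implied constants may depend on $\eps$, whose value may change from line to line.

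\section{Reduction to Kloosterman sums}\label{section2}

Let $X,T>2$ and $K_0>1$, with $T,K_0\leq X$. We use the test function of \cite{DeIw2,LuSa},
\[\varphi(y):=\frac{\sinh\beta}{\pi}\,y\exp(iy\cosh\beta),\qquad\beta:=\frac{\log X}{2}+\frac{i}{2T}.\]
Let $\psi$ be a smooth function supported in $[K_0,2K_0]$, with integral $K_0$ and with $\psi^{(j)}\ll_jK_0^{-j}$. We start from the inequality
\begin{equation}\label{start}
\sum_jX^{it_j}e^{-t_j/T}\ll\Biggl|\frac1{K_0}\sum_n\psi(n)\sum_{q=1}^\infty\frac{S(n,n;q)}{q}\,\varphi\left(\frac{4\pi n}{q}\right)\Biggr|
+X^\eps\left(\frac{T^2}{K_0^{1/2}}+T\right).
\end{equation}
It is proved in \cite[pp.~234--235]{LuSa} by Kuznetsov's formula and the second moment bound \cite[(33)]{LuSa} for symmetric square $L$-functions. See also \cite[\S2]{BBHM}.

Selberg's identity $S(n,n;q)=\sum_{d\mid(n,q)}d\,S(n^2/d^2,1;q/d)$ turns the double sum in \eqref{start} into
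\[\sum_{k\leq2K_0}\frac{b_k}{k}\sum_{q=1}^\infty\frac{S(k^2,1;q)}{q}\,\varphi\left(\frac{4\pi k}{q}\right),
\qquad b_k:=\frac{k}{K_0}\sum_d\psi(dk)\ll1.\]
Put $x:=2\Re\cosh\beta\asymp X^{1/2}$, and write $4\pi\Im\cosh\beta=\kappa x/T$, so that $\kappa\asymp1$. Then \eqref{start} becomes
\begin{equation}\label{reduction}
\sum_jX^{it_j}e^{-t_j/T}\ll x\,\Biggl|\sum_{k\leq2K_0}b_k\sum_{q=1}^\infty\frac{S(k^2,1;q)}{q^2}\,e\left(\frac{kx}{q}\right)\exp\left(-\frac{\kappa kx}{qT}\right)\Biggr|
+X^\eps\left(\frac{T^2}{K_0^{1/2}}+T\right).
\end{equation}

\section{Kloosterman sums in square mean}\label{section3}

We fix a sufficiently small absolute constant $c>0$. In this section and the next, $U$ denotes the size of the phase $kx/q$.

\begin{theorem}\label{thm3} Let $K,Q,D,x\geq1$, and put $U:=Kx/Q$. Assume that
\begin{equation}\label{ranges}
U^{1/2}\leq K\leq U^{2/3},\qquad K^2U^{1/5}\leq Q,\qquad Q/K\leq D\leq U.
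\end{equation}
Let $w$ be a smooth function supported in $[1,1+c]^2$, let $|b_k|\leq1$, and put
\[\cS:=\sum_kb_k\sum_qS(k^2,1;q)f_k(q),\qquad f_k(q):=w\left(\frac kK,\frac qQ\right)e\left(\frac{kx}q\right).\]
Then, with the notation $W:=D^3K^4/U^5$, we have
\begin{equation}\label{mainbound}
|\cS|^2\ll U^\eps KQ^2\left(\frac{Q^2}{D}+U^2W^{1/7}+U^2W^{1/4}\right).
\end{equation}
The implied constant depends on $\eps$ and on bounds for finitely many derivatives of $w$.
\end{theorem}

\begin{remark} Weil's bound gives $\cS\ll KQ^{3/2+\eps}$, and the spectral method corresponds to $\cS\ll K^{1/2}QU^{1+\eps}$. The estimate \eqref{LS} comes from the point where these two agree. For example, if $K=U^{3/5}$ and $Q=U^{7/5}$, then both give $U^{2.7+\eps}$, while \eqref{mainbound} with $D=U^{0.82}$ gives $U^{2.69+\eps}$.
\end{remark}

We may assume that $U$ is large. All parameters are bounded by a power of $U$, and we call a quantity \emph{negligible} if it is $O_A(U^{-A})$ for every $A$. A \emph{weight} is a smooth function whose derivatives of each order are bounded independently of the parameters. The constants in $O(c)$ are absolute. We use integration by parts and stationary phase with parameters in the form of \cite[Th.~7.7.1, 7.7.5, 7.7.6]{Ho}. In the latter we take enough terms to make the remainder negligible, and we combine these terms into one weight.

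The proof of Theorem~\ref{thm3} rests on the following lemma, which is proved in Section~\ref{section4}. For a rational number $s$, we write $\nu(s)$ for its reduced denominator.

\begin{lemma}\label{lemma} Let $U^{1/2}\leq K\leq U^{2/3}$, $1\ll L\ll U^{1-\eps}$ and $1\ll Y\ll U^2$, and assume that $P:=K^2/L\ll U^{4/5}$. Let $V(a,r,r')$ be a weight supported within $O(c)$ of $(1,1,1)$. Let
\begin{equation}\label{phase}
\Phi(a,r,r')=2Ua(r-r')+Ph(a,r,r'),\qquad h=a^2\bigl(r^3r'+rr'^3-r^4-r'^4\bigr)+O(P/U),
\end{equation}
be real and smooth on a fixed neighbourhood of $(1,1,1)$, where all derivatives of the error term are also $O(P/U)$. For rational numbers $s>s'$ and positive integers $k,k'$, put
\begin{equation}\label{variables}
a:=\left(\frac{L}{Y^2(s-s')}\right)^{1/2},\qquad r:=\left(\frac{kY}{K\nu(s)}\right)^{1/2},\qquad r':=\left(\frac{k'Y}{K\nu(s')}\right)^{1/2}.
\end{equation}
Let $\alpha(s,k)$ and $\alpha'(s,k)$ be bounded by $1$, periodic in $s$ modulo $1$, and supported on $Y/2\leq\nu(s)\leq2Y$. Then
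\[\cB:=\sum_{0\leq s'<1}\ \sum_{s>s'}\ \sum_{k,k'}\alpha(s,k)\alpha'(s',k')V(a,r,r')e\bigl(\Phi(a,r,r')\bigr)\]
satisfies, with $W_L:=L^3K^4/U^5$,
\[\cB\ll U^{1+\eps}Y^2K\left(1+\frac{U}{KY}\right)^{1/2}\bigl(W_L^{1/7}+W_L^{1/4}\bigr).\]
\end{lemma}

\subsection*{The square mean}
Put $N:=U^\eps Q^2/D\geq1$. Fix a real even smooth function $\omega$, supported in $[-1,1]$, such that $\hat\omega\geq0$ everywhere and $\hat\omega\geq1$ on $[-1,1]$. For each integer $g\geq1$, let
\[\cV_g:=\frac{g^2}{N}\sum_{n\in\ZZ}\hat\omega\left(\frac{ng^2}{N}\right)\Biggl|\sum_{k,q}b_kS(k^2,n;q)f_k(gq)\Biggr|^2\geq0.\]
Keeping only the term $g=n=1$, we see that
\begin{equation}\label{positivity}
|\cS|^2\leq N\sum_{g\geq1}\cV_g.
\end{equation}
The terms $g>1$ are included in order to remove a coprimality condition below. Opening the Kloosterman sums and applying Poisson summation in $n$, we get
\begin{equation}\label{Vg}
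\cV_g=\sum_{d/q,\,d'/q'}\ \sum_{k,k'}b_k\overline{b_{k'}}f_k(gq)\overline{f_{k'}(gq')}\,
e\left(\frac{k^2\bar d}{q}-\frac{k'^2\bar d'}{q'}\right)\omega\left(\frac{N\Delta}{g^2qq'}\right),\qquad\Delta:=dq'-d'q.
\end{equation}
The outer sum is over pairs of reduced fractions, modulo simultaneous translation by integers.

For $\Delta=0$ the two fractions coincide. Extending $\bar d$ to all residues modulo $q$ by positivity, we find that these terms contribute to $\sum_g\cV_g$
\begin{equation}\label{diagonal}
\ll\sum_{g\ll Q}\ \sum_{q\ll Q/g}q\cdot\#\{k,k'\asymp K:\ q\mid k^2-k'^2\}\ll\sum_{g\ll Q}\frac Qg\left(\frac{KQ}{g}+K^{2+\eps}\right)\ll U^\eps KQ^2.
\end{equation}
The terms with $\Delta<0$ are conjugate to those with $\Delta>0$. Hence it remains to consider $1\leq\Delta\leq2DU^{-\eps}$.

\subsection*{Pairs of fractions}
Choose $\gamma,\gamma'\in\SL_2(\ZZ)$ with bottom rows $(q,d)$ and $(q',d')$. The matrix $\gamma'\gamma^{-1}$ has lower left entry $\Delta$. Its double coset under the upper triangular unipotent subgroup is determined by its lower right entry $u\in(\ZZ/\Delta\ZZ)^\times$. Fixing a representative of each double coset makes the choice of $\gamma$ and $\gamma'$ unique. Up to translation, the pair of fractions is then determined by $u$ and the first column $(m,q)$ of $\gamma$, and we have $q'=\Delta m+uq$.

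Therefore the pairs with a given $\Delta>0$ correspond bijectively to the following data: a class $u\in(\ZZ/\Delta\ZZ)^\times$, and a primitive vector $(q,q')$ with positive coordinates in the lattice
\[\Lambda_{\Delta,u}:=\{(q,q')\in\ZZ^2:\ q'\equiv uq\ (\mathrm{mod}\ \Delta)\}.\]
Moreover, $\bar d/q\equiv q'/(\Delta q)-u/\Delta$ and $\bar d'/q'\equiv\bar u/\Delta-q/(\Delta q')$ modulo $1$, whence
\begin{equation}\label{reciprocity}
\frac{k^2\bar d}{q}-\frac{k'^2\bar d'}{q'}\equiv-\frac{k^2u+k'^2\bar u}{\Delta}+\frac1\Delta\left(\frac{k^2q'}{q}+\frac{k'^2q}{q'}\right)\pmod1.
\end{equation}

When \eqref{Vg} is summed over $g$, the vector $(gq,gq')$ runs through all points of $\Lambda_{\Delta,u}$ with positive coordinates. The dual lattice consists of the vectors $(n',-n)/\Delta$ with $(n,n')\in\Lambda_{\Delta,u}$. By Poisson summation, the terms $\Delta>0$ contribute to $\sum_g\cV_g$ the amount
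\begin{equation}\label{dual}
\sum_{\Delta\geq1}\frac1\Delta\sum_u\sum_{k,k'}b_k\overline{b_{k'}}\,e\left(-\frac{k^2u+k'^2\bar u}{\Delta}\right)\sum_{(n,n')\in\Lambda_{\Delta,u}}I(n,n'),
\end{equation}
where
\[I(n,n'):=\iint f_k(q)\overline{f_{k'}(q')}\,\omega\left(\frac{N\Delta}{qq'}\right)
e\left(\frac1\Delta\left(\frac{k^2q'}{q}+\frac{k'^2q}{q'}+n'q-nq'\right)\right)dq\,dq'.\]

\subsection*{The integrals}
In the variables $y=k/q$ and $t=1-k'q/(kq')$, the phase of $I(0,0)$ is
\[xyt+\frac{kk'}{\Delta}\left(2+\frac{t^2}{1-t}\right),\qquad xy\asymp U,\quad t=O(c).\]
We split the integral smoothly at $|t|\asymp U^{-1/2}$. For larger $|t|$ we integrate by parts in $y$. For smaller $|t|$ we integrate by parts in $t$, noting that the first derivative is $xy+O(K^2U^{-1/2})\asymp U$ and the higher ones are $O(U^{4/3})$. This shows that $I(0,0)$ is negligible.

Let now $(n,n')\neq(0,0)$. The gradient of the phase with respect to $(q/Q,q'/Q)$ is
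\[\left(\frac{n'Q}{\Delta}-(1+O(c))U,\ -\frac{nQ}{\Delta}+(1+O(c))U\right)+O\left(\frac{K^2}{\Delta}\right),\]
and the higher derivatives are $O(U+K^2/\Delta)$. Since $K^2\leq QU^{-1/5}$, the gradient has length $\gg U+(|n|+|n'|)Q/\Delta$ unless both $n$ and $n'$ equal $(1+O(c))\Delta U/Q$. So the terms outside this range are negligible in total.

We localize $\Delta$ to intervals $[L,(1+c)L]$ by a smooth partition of unity, where $1\ll L\ll DU^{-\eps}$. We write $(n,n')=g(\nu,\nu')$ with $(\nu,\nu')$ primitive in $\Lambda_{\Delta,u}$, and for fixed $L$ and $g$ we put
\[Y:=\frac{LU}{gQ},\qquad P:=\frac{K^2}{L}.\]
Then $\nu,\nu'=(1+O(c))Y$. In particular $Y\gg1$, which implies $P\ll K^2U/Q\leq U^{4/5}$.

Next we read the above bijection backwards. The data $(\Delta,u,\nu,\nu')$ correspond to a pair of reduced fractions $s=d/\nu$ and $s'=d'/\nu'$ with $s-s'=\Delta/(\nu\nu')$, and \eqref{reciprocity} gives
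\[e\left(-\frac{k^2u+k'^2\bar u}{\Delta}\right)=e\left(\frac{k^2\bar d}{\nu}\right)e\left(-\frac{k'^2\bar d'}{\nu'}\right)
e\left(-\frac1\Delta\left(\frac{k^2\nu'}{\nu}+\frac{k'^2\nu}{\nu'}\right)\right).\]
We move the last factor into the integral. We define $a,r,r'$ by \eqref{variables}, and we substitute $q=Q\nu p/(Ya)$ and $q'=Q\nu'p'/(Ya)$. The phase of the integral becomes
\[Ua\left(\frac{r^2}{p}+p-\frac{r'^2}{p'}-p'\right)+Pa^2\left(r^4\left(\frac{p'}{p}-1\right)+r'^4\left(\frac{p}{p'}-1\right)\right).\]
Near $(1,1)$ it has a single stationary point $(p,p')=(r,r')+O(P/U)$. This point is nondegenerate, and it depends smoothly on $a,r,r'$ and $P/U$. Hence the critical value is a function $\Phi(a,r,r')$ of the form \eqref{phase}.

By stationary phase, the integral divided by $\Delta$ equals, up to a negligible error, $Q^2(LU)^{-1}e(\Phi)$ times a weight in $(\nu/Y,\nu'/Y,a,r,r')$. The weight is supported within $O(c)$ of $(1,\dots,1)$. We expand it in a Fourier series in the first two variables, and we absorb the characters into the coefficients $b_ke(k^2\bar d/\nu)$ and $\overline{b_{k'}}e(-k'^2\bar d'/\nu')$.

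Lemma~\ref{lemma} now applies, and it shows that \eqref{dual} is
\[\ll U^\eps\sum_{L}\sum_{g\geq1}\frac{KLU^2}{g^2}\left(1+\frac{gQ}{KL}\right)^{1/2}\bigl(W_L^{1/7}+W_L^{1/4}\bigr)\ll U^{2+\eps}KD\bigl(W^{1/7}+W^{1/4}\bigr).\]
In the last step we used $L\ll D$ and $Q/K\leq D$. Together with \eqref{positivity} and \eqref{diagonal}, this proves Theorem~\ref{thm3}.

\section{A bilinear form in Farey fractions}\label{section4}

Here we prove Lemma~\ref{lemma}. The difficulty is that the term $Ph$ in \eqref{phase} prevents us from separating $k$ and $k'$. We apply the Cauchy--Schwarz inequality twice. The first application leaves only pairs of nearby fractions. The second leads to a spacing problem, in the spirit of the double large sieve of Bombieri--Iwaniec~\cite{BoIw}.

We shall use the Sobolev--Gallagher inequality (cf.\ \cite[Ch.~1]{Mo}) in the following form. If $F$ is smooth and compactly supported, the points $y_i$ are $\eta$-spaced, and $Z>0$, then
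\begin{equation}\label{gallagher}
\sum_i|F(y_i)|^2\ll(\eta^{-1}+Z)\int\bigl(|F|^2+|F'/Z|^2\bigr).
\end{equation}
In each application $F$ is a sum of weights times exponentials, and $Z\gg1$ bounds the derivatives of the phases. Then $F'/Z$ is a sum of the same shape with different weights, so it is enough to discuss $F$.

We abbreviate
\[\rho:=\frac LU\ll U^{-\eps},\qquad M:=\frac{K^2}{U}\geq1,\qquad\ell:=\rho^{1/7}M^{-4/7},\]
so that $W_L=\rho^3M^2$ and $\ell=o(1)$. Distinct fractions in the support of $\alpha$ or $\alpha'$ differ by $\gg Y^{-2}$. Consequently, for fixed $s$ the values of $a$ are $\gg1/L$ apart, and $O(L)$ of them are relevant. Likewise, for fixed $s$ the values of $r$ are $\gg1/K$ apart, and the same holds for $s'$ and $r'$.

We divide the range of $r$ into $O(1/\ell)$ intervals $\mathcal I$ of length $\ell$. We apply the Cauchy--Schwarz inequality to the sum over $\mathcal I,s',k'$, and then \eqref{gallagher} with $Z=U$ to the sum over $k'$. This gives, after a possible change of the weight $V$,
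\begin{equation}\label{firstCS}
|\cB|^2\ll\frac{Y^2KU}{\ell}\,\cJ,\qquad
\cJ:=\sum_{\mathcal I}\sum_{0\leq s'<1}\int\Biggl|\sum_{s,k:\ r\in\mathcal I}\alpha(s,k)V(a,r,r')e\bigl(\Phi(a,r,r')\bigr)\Biggr|^2dr'.
\end{equation}
We expand the square with variables $(s_1,k_1)$ and $(s_2,k_2)$. By periodicity, we can replace the condition $0\leq s'<1$ by $0\leq s_2<1$. The resulting integrals are
\[J:=\int V(a_1,r_1,r')\overline{V(a_2,r_2,r')}\,e\bigl(\Phi(a_1,r_1,r')-\Phi(a_2,r_2,r')\bigr)\,dr'.\]
We put
\[\lambda:=r_1-r_2,\qquad\theta:=\frac{Y^2(s_2-s_1)}{M},\qquad\text{so that}\qquad a_1^{-2}=a_2^{-2}-\frac{P\theta}{U}.\]
Since $h_{rr'}=6+O(c)$, the derivative of the phase of $J$ equals
\begin{equation}\label{derivative}
(6+O(c))P\lambda-(1+O(c))P\theta,
\end{equation}
and its higher derivatives are $O(P|\lambda|+P|\theta|)$.

\subsection*{Equal fractions}
Let $s_1=s_2=s$. By \eqref{derivative}, the integral $J$ is negligible unless $|\lambda|\leq U^\eps/P$. At the cost of a factor $U^\eps$, we may therefore cut the intervals $\mathcal I$ into pieces of length at most $1/P$, and take the sum over the pieces outside the square.

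Fix $r'$, and let $r_0$ be a point of one piece. After division by $e(\Phi(a,r_0,r'))$, the terms of this piece have phases with $a$-derivatives $\ll U/P\leq L$. So \eqref{gallagher} bounds the sum over $s'$ by $L$ times a square mean over $a$. In this square mean, a pair $(k_1,k_2)$ contributes $O((1+U|r_1-r_2|)^{-2})$ by partial integration, and $U|r_1-r_2|\gg|k_1-k_2|$. Hence the terms $s_1=s_2$ contribute to $\cJ$
\begin{equation}\label{equal}
\ll U^\eps Y^2KL.
\end{equation}

\subsection*{Distinct fractions}
By symmetry we may assume that $\theta>0$. Then $\theta\gg1/M$, whence $P\theta\gg1/\rho\gg U^\eps$. By \eqref{derivative}, the integral $J$ is negligible unless $\xi:=\lambda/\theta=1/6+O(c)$. In particular, we can assume that
\[1/M\ll\theta\ll\ell.\]
With $a:=a_2$ and $r:=r_2$, the phase of $J$ equals $2U\lambda a+P\theta\,\chi(a,r,\xi,r')$, where by Taylor's formula
\[\chi=a^3(r-r')+\xi a^2\bigl(3r^2r'+r'^3-4r^3\bigr)+O(\ell+P/U).\]
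The derivatives of the error term satisfy the same bound. The main term is stationary in $r'$ at $r'^2=a/(3\xi)-r^2$, and its second derivative is $6\xi a^2r'=1+O(c)$. Therefore, up to a negligible error,
\begin{equation}\label{Jformula}
J=(P\theta)^{-1/2}\,V_0(a,r,\xi)\,e\bigl(2U\lambda a+P\theta\,\chi_0(a,r,\xi)\bigr).
\end{equation}
Here $V_0$ is a weight supported within $O(c)$ of $(1,1,1/6)$, and $\chi_0$ is the critical value of $\chi$. Both depend on $s_2-s_1$, and the derivatives of $\chi_0$ are bounded.

The derivative $\partial_r\chi_0$ is the value of $\partial_r\chi$ at the stationary point. For the main term at $r=1$ and $\xi=1/6$, this value is $a^3+a^2(\sqrt{2a-1}-2)$, whose second derivative at $a=1$ is $7$. Consequently, within $O(c)$ of $(1,1,1/6)$ we have
\begin{equation}\label{seven}
\partial_a^2\partial_r\chi_0=7+O(c).
\end{equation}

Write $\nu_i:=\nu(s_i)$. We restrict $\theta$ to a dyadic range, and we fix $m:=\gcd(\nu_1,\nu_2)$. The integer $\nu_1\nu_2(s_2-s_1)\asymp M\theta$ is divisible by $m$. For given $\nu_1$ and $\nu_2$, each of its values comes from at most $m$ pairs $(s_1,s_2)$. Thus
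\begin{equation}\label{pairs}
\text{each $(\nu_1,\nu_2)$ comes from $O(M\theta)$ pairs $(s_1,s_2)$,}
\end{equation}
and there are $O(M\theta Y^2/m^2)$ pairs altogether.

We divide the range of $r_2$ into $O(M)$ blocks of length $1/M$. For each pair $(s_1,s_2)$ and each block, \eqref{Jformula} leads to a function
\[F(a):=\sum_{k_1,k_2}\tau(k_1,k_2)\,V_0(a,r_2,\xi)\,e\bigl(2U\lambda a+P\theta\,\chi_0(a,r_2,\xi)\bigr),\qquad|\tau(k_1,k_2)|\leq1,\]
which has to be summed over $s'$. The coefficients $\tau$ do not depend on $s'$. They include the conditions that $r_2$ lies in the block and that $r_1,r_2$ lie in a common interval $\mathcal I$. By the Cauchy--Schwarz inequality and \eqref{gallagher} with $Z=U\theta$, the contribution to $\cJ$ is
\begin{equation}\label{secondCS}
\ll(P\theta)^{-1/2}\left(\frac{M\theta Y^2}{m^2}\cdot M\cdot L\right)^{1/2}(L+U\theta)^{1/2}
\Biggl(\,\sum_{s_1,s_2}\ \sum_{\text{blocks}}\int|F(a)|^2\,da\Biggr)^{1/2}.
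\end{equation}

We expand $|F|^2$ with variables $(k_1,k_2)$ and $(k_3,k_4)$, and we put
\[z:=U|r_1-r_2-r_3+r_4|,\qquad v:=P\theta|r_2-r_4|\leq\theta/\rho.\]
The phase of the $a$-integral has first derivative $\pm2z+O(v+zP/U)$, and its higher derivatives are $O(v+zP/U)$. If $z\geq Cv$ for a large constant $C$, then the integral is $O((1+z)^{-2})$. If $z<Cv$, then the second derivative has size $\asymp v$ by \eqref{seven}, and the integral is $O((1+z)^{-1/2})$. Hence in all cases the integral is
\begin{equation}\label{gram}
\ll\begin{cases}(1+z)^{-1/2},&z\leq C\theta/\rho;\\(1+z)^{-2},&z>C\theta/\rho.\end{cases}
\end{equation}
This use of curvature imitates the proof of the maximal inequality for the Schr\"odinger equation in \cite{KeRu}.

\subsection*{The spacing problem}
For $Z\geq1$, let $\cN(Z)$ be the number of tuples $(s_1,s_2,k_1,\dots,k_4)$ that occur above with $z\leq Z$. We claim that
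\begin{equation}\label{count}
\cN(Z)\ll M\theta\cdot K^2\theta\left(\frac{ZY^2}{m^2}+\frac{U^2}{K^2}\right).
\end{equation}
Put $j:=k_2-k_4$ and $j':=k_1-k_3$. Since $r_2$ and $r_4$ lie in one block, we have $j\ll K/M=U/K$. The four numbers $r_i$ are within $O(\theta)$ of each other, and $K\theta\gg U/K\geq1$.

Assume first that $|j|\leq ZK/(U\theta)$. As $\theta\gg U/K^2$ and $K^3\leq U^2$, there are $O(\min(Z,U/K))$ such values of $j$. Given $s_1,s_2$ and $j$, there are $O(K)$ choices for $k_2$, then $O(K\theta)$ choices for $k_1$, and then $O(1+ZK/U)$ choices for $k_3$. This gives $O(K^2\theta Z)$ quadruples for each pair $(s_1,s_2)$, which is admissible for \eqref{count}.

Assume now that $|j|>ZK/(U\theta)$, and put $\iota:=ZK/(U|j|)<\theta$. Then
\begin{equation}\label{ratio}
r_1-r_3=(r_2-r_4)(1+O(\iota)).
\end{equation}
By \eqref{variables} we have $j'/k_1=(r_1^2-r_3^2)/r_1^2$ and $j/k_2=(r_2^2-r_4^2)/r_2^2$, whence
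\[j'/k_1=(j/k_2)(1+O(\theta)).\]
This relation does not involve $s_1$ and $s_2$. Given $j$, there are $O(|j|)$ choices for $j'$, then $O(K)$ choices for $k_2$, and then $O(K\theta)$ choices for $k_1$. For each of these quadruples, \eqref{ratio} says that
\[\sqrt{\frac{\nu_1}{\nu_2}}=\frac{\sqrt{k_1}-\sqrt{k_3}}{\sqrt{k_2}-\sqrt{k_4}}\,(1+O(\iota)).\]
The fraction $\nu_1/\nu_2$ has reduced denominator $\asymp Y/m$, so there are $O(1+\iota Y^2/m^2)$ choices for $(\nu_1,\nu_2)$. By \eqref{pairs}, the number of tuples in this case is
\[\ll M\theta\cdot K^2\theta\sum_{0<|j|\ll U/K}|j|\left(1+\frac{ZKY^2}{U|j|m^2}\right),\]
and \eqref{count} follows.

\subsection*{Conclusion}
Combining \eqref{gram} and \eqref{count} over dyadic values of $Z$, we get
\[\sum_{s_1,s_2}\ \sum_{\text{blocks}}\int|F(a)|^2\,da\ll M\theta\cdot K^2\theta\,Y^2\left(1+\frac\theta\rho\right)^{1/2}\left(1+\frac{U}{KY}\right)^2.\]
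Therefore \eqref{secondCS} is
\[\ll\frac{Y^2KL}{m}\cdot M\theta\rho^{1/2}\left(1+\frac\theta\rho\right)^{3/4}\left(1+\frac{U}{KY}\right).\]
We sum this over $m\ll Y$ and over the dyadic ranges of $\theta\ll\ell$, we add \eqref{equal}, and we insert the result in \eqref{firstCS}. This yields
\[|\cB|^2\ll U^\eps(Y^2KU)^2\left(1+\frac{U}{KY}\right)\left(\frac\rho\ell+M\rho^{3/4}\ell^{3/4}+M\rho^{3/2}\right).\]
By the choice of $\ell$, the first two terms in the last factor equal $W_L^{2/7}$, and the third equals $W_L^{1/2}$. This proves Lemma~\ref{lemma}.

\section{Spectral exponential sums}\label{section5}

We now insert Theorem~\ref{thm3} into \eqref{reduction}.

\begin{theorem}\label{thm4} Let $2<T\leq X^{3/11}$. Then, for any $\eps>0$ we have
\[\sum_{t_j\leq T}X^{it_j}\ll_\eps X^{3/20+\eps}T^{23/20}.\]
\end{theorem}

By \eqref{LS}, we may assume that $T\geq X^{1/4+\eps}$ and that $X$ is large. We first prove the bound for the smooth sum in \eqref{reduction}, in the range $x^{1/2+\eps}\leq T\ll x^{6/11}$. Put
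\[B:=x^{3/10}T^{23/20},\qquad K_0:=T^4/B^2=T^{17/10}x^{-3/5}.\]
Then the last term in \eqref{reduction} is $O(X^\eps B)$.

By smooth partitions of unity, we split the double sum in \eqref{reduction} into pieces with $(k/K,q/Q)\in[1,1+c]^2$, where $K\ll K_0$. Put $U:=Kx/Q$. The pieces with $U>T\log^2x$ contribute $O(1)$ because of the exponential factor. Each remaining piece contributes $O(xQ^{-2}|\cS|)$, with a sum $\cS$ of the shape considered in Theorem~\ref{thm3}, and the derivatives of $w$ are bounded uniformly. By Weil's bound,
\[xQ^{-2}|\cS|\ll xKQ^{-1/2+\eps}=(xKU)^{1/2}Q^\eps.\]
Summing over the geometric progressions of $K$ and $Q$, we see that the pieces with $xKU\leq B^2$ contribute $O(X^\eps B)$.

There remain $O(\log^2x)$ pieces, for which
\[K\ll T^4/B^2,\qquad B^2/(xK)<U\leq T\log^2x.\]
We choose $D:=x^2K/B^2$, so that $D>x/U=Q/K$. The other conditions in \eqref{ranges} hold as well, because each of the following four quantities tends to zero:
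\begin{align*}
\frac DU&<\frac{x^3K^2}{B^4}\ll\frac{x^{3/5}}{T^{6/5}},&
\frac{U}{K^2}&<\frac{x^2U^3}{B^4}\ll\frac{x^{4/5}\log^6x}{T^{8/5}},\\
\frac{K^3}{U^2}&<\frac{x^2K^5}{B^4}\ll\frac{T^{39/10}}{x^{11/5}},&
\frac{K^2U^{1/5}}{Q}&=\frac{KU^{6/5}}{x}\ll\frac{T^{29/10}\log^3x}{x^{8/5}}.
\end{align*}
We have $W=x^6K^7B^{-6}U^{-5}$, and Theorem~\ref{thm3} gives
\[x^2Q^{-4}|\cS|^2\ll X^\eps\left(\frac{x^2K}{D}+\frac{U^4}{K}\bigl(W^{1/7}+W^{1/4}\bigr)\right)
=X^\eps\left(B^2+\left(\frac{x^6U^{23}}{B^6}\right)^{1/7}+\left(\frac{x^6K^3U^{11}}{B^6}\right)^{1/4}\right).\]
Since $x^6T^{23}=B^{20}$ and $K\ll T^4/B^2$, the right hand side is $O(X^\eps B^2)$. We have shown that
\begin{equation}\label{smooth}
\sum_jX^{it_j}e^{-t_j/T}\ll X^{3/20+\eps}T^{23/20}.
\end{equation}

We remove the smoothing by a variant of the argument in \cite[pp.~235--236]{LuSa}. Fix a Schwartz function of integral $1$ whose Fourier transform is supported in $[-1,1]$, and let $G$ be its convolution with $e^{t/T}\mathbf 1_{[0,T]}(t)$. Then $\hat G$ is supported in $[-1,1]$, and $\int|\hat G|\ll\log T$. For $t>0$ we have
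\[G(t)e^{-t/T}=\bigl(1+O(1/T)\bigr)\mathbf 1_{[0,T]}(t)+O\bigl((1+t)^{-3}+(1+|t-T|)^{-3}\bigr).\]
Using Weyl's law $\#\{j:t_j\leq t\}=t^2/12+O(t\log t)$, we infer that
\[R(X,T)=\int_{-1}^1\hat G(y)\sum_j\bigl(Xe^{2\pi y}\bigr)^{it_j}e^{-t_j/T}\,dy+O(T\log T).\]
Applying \eqref{smooth} with $Xe^{2\pi y}$ in place of $X$, we obtain Theorem~\ref{thm4}.

\section{Prime geodesic error terms}\label{section6}

We deduce Theorems~\ref{thm1} and \ref{thm2} by the smoothing method of Soundararajan--Young~\cite{SoYo}. Let $X$ be large, and let $X^{43/59}\leq H\leq X^{3/4}$. Fix a smooth function $\phi\geq0$ of integral $1$, supported in $[1/2,1]$. With $E(X):=\Psi_\Gamma(X)-X$ we have
\begin{equation}\label{split}
E(X)=\int E(X+Hy)\phi(y)\,dy-\int\bigl(E(X+Hy)-E(X)\bigr)\phi(y)\,dy.
\end{equation}
Iwaniec's explicit formula \cite[Lemma~1]{Iw} gives, for $X\leq X'\leq2X$ and $T_1:=X^{1/2}/\log^2X$,
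\[E(X')=2\Re\sum_{t_j\leq T_1}\frac{X'^{1/2+it_j}}{1/2+it_j}+O(X^{1/2+\eps}).\]
We insert this in the first integral of \eqref{split}. The terms with $t_j>X^{1+\eps}/H$ contribute $O(1)$, by repeated integration by parts in $y$. For small $\eps$ we have $X^{1+\eps}/H\leq X^{3/11}$, because $16/59<3/11$. Hence Theorem~\ref{thm4} applies to the other terms, and partial summation yields
\begin{equation}\label{smoothPGT}
\int E(X+Hy)\phi(y)\,dy\ll X^{1/2+3/20+\eps}(X/H)^{3/20}=X^{4/5+\eps}H^{-3/20}.
\end{equation}

For Theorem~\ref{thm1}, we use the case $k=3$ of \cite[Lemma~4.1]{Ka}, which rests on Heath-Brown's quadratic large sieve~\cite{HB}. It states that
\[E(X+u)-E(X)\ll X^{3/8+\eps}u^{5/12}+X^{1/12+\eps}u^{5/6},\qquad X^{1/2}\leq u\leq X/2.\]
We take $H:=X^{43/59}$. Then $X^{4/5}H^{-3/20}=X^{1/12}H^{5/6}=X^{163/236}$, while $X^{3/8}H^{5/12}<X^{0.68}$. So Theorem~\ref{thm1} follows from \eqref{split} and \eqref{smoothPGT}.

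Under the hypothesis of Theorem~\ref{thm2}, it is shown in \cite[Prop.~4.2 and Appendix]{Ac} (see also \cite[\S5]{Ka}) that
\[E(X+u)-E(X)\ll X^\eps\bigl(X^{1/2}Z^{1/2}+uZ^{-1/8}\bigr),\qquad X^{1/2+\eps}\leq u\leq X^{1-\eps},\quad1\leq Z\leq X.\]
We take $H:=X^{14/19}$ and $Z:=X^{36/95}$. Then each of $X^{1/2}Z^{1/2}$, $HZ^{-1/8}$ and $X^{4/5}H^{-3/20}$ equals $X^{131/190}$. This completes the proof of Theorem~\ref{thm2}.

\end{document}
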